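\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\medskip\par\noindent {\it Proof.\/}\quad}
\newcommand{\qed}{{\it Q.E.D.\/} \bigskip\par}
\newcommand{\remark}{\medskip\par\noindent {\it Remark.\/}\quad}
\newcommand{\rd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\begin{document}

\title{Calogero Normal Form and\\ the Number of Quantum KdV Opers}
\author{Claude}
\date{Autonomous unpublished manuscript}
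\maketitle

\begin{abstract}
Feigin and Frenkel conjectured that the states of the quantum KdV system
of a simple Lie algebra are labelled by certain opers with apparent
singularities. We prove the enumerative part of this conjecture for all
Lie algebras of type $A$, $D$, $E$ and rank $r\ge2$: for generic
parameters, the number of opers with $N$ apparent singularities is the
number of $r$-coloured partitions of $N$. At large momentum the
singularities gather in $r$ clusters. A change of variable
turns each cluster into an equilibrium
of the rational Calogero system.
\end{abstract}

\section{Introduction}

The quantum KdV opers are differential operators
\begin{equation}
 \nabla=z\rd_z+f+\sum_{i=1}^r v_i(z)e_i+\lambda z^\kappa e_\theta
 \label{eq:oper}
\end{equation}
with coefficients in a simple Lie algebra $\g$ of rank $r$. The rational
functions $v_i$ have a prescribed behaviour at $0$ and $\infty$. They also
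have $N$ poles in $\C^\times$, around which the monodromy must be trivial
for every $\lambda$. For $\g=\mathfrak{sl}_2$ these are the ``monster
potentials'' by which Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}
proposed to extend the ODE/IM correspondence of Dorey and Tateo \cite{DT}
to excited states.

Feigin and Frenkel \cite{FF} introduced the opers for general $\g$ and
conjectured that they label the joint eigenvectors of the quantum KdV
Hamiltonians. Frenkel and Hernandez \cite{FH} developed this proposal. For
simply laced $\g$, Masoero and Raimondo \cite{MR,MR2} converted the
monodromy condition into a system of algebraic equations and showed that
its solutions yield solutions of the Bethe equations. The states of level
$N$ span the degree $N$ part of the Fock space of $r$ bosons. The
conjecture therefore predicts that the generic number of opers is the
integer $\mathsf{p}_r(N)$ defined by
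\[
 \sum_{N\ge0}\mathsf{p}_r(N)s^N=\prod_{n\ge1}(1-s^n)^{-r}.
\]

Conti and Masoero \cite{CM} studied this prediction in rank one. They
showed that at large momentum the poles condense on the zeros of a
Wronskian of Hermite polynomials, and they obtained the count for $N\le9$.
Multiple zeros of the Wronskian were the obstacle to going further.
Masoero and Ruzza \cite{MRu} have since treated rank one at the free
fermion point. For $r\ge2$ we know of no result beyond computations at low
levels. The poles now carry accessory parameters, and the equations grow
with the Coxeter number.

We prove the prediction for every simply laced $\g$ of rank $r\ge2$ and
every $N$. The strategy has a parallel in Takasaki's work on the
Painlev\'e-Calogero correspondence \cite{Ta}. Following Fuchs, Painlev\'e
and Manin, he uses an incomplete integral as a new coordinate $q$, in which
a one-body problem takes the form $p^2/2+V(q)$. He then observes that the
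same coordinate serves for any number of bodies, the interaction becoming
that of Calogero. Our one-body problem has $r$ equilibria. Near each of
them an abelian integral defines a coordinate in which the Hamiltonian is
$p^2-q^2$. This single coordinate brings a cluster of any size to an
equilibrium of the Calogero system in a harmonic well, whatever $\g$ is.

The large momentum limit is taken from \cite{CM}. The labelling of Calogero
equilibria by partitions goes back to Wilson \cite{Wi} and Oblomkov
\cite{Ob}. Dressing transformations and tau functions are used in the
manner of Segal and Wilson \cite{SW}.

Section 2 recalls the definitions and states the result. Section 3 locates
the clusters, and Section 4 derives their normal form. Section 5 rebuilds a
cluster from a partition. Section 6 assembles the clusters and completes
the count. Section 7 contains closing remarks. Two technical lemmas are
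proved in the Appendices.

\section{Quantum KdV opers}

\subsection{Definition and main result}

Let $\g$ be simple and simply laced, of rank $r\ge2$ and Coxeter number
$h$, and let $G$ be its simply connected group. We fix
$\mathfrak{b}=\h\oplus\mathfrak{n}$ and write $N_+=\exp\mathfrak{n}$. Roots
are identified with coroots by the invariant form with
$(\theta,\theta)=2$, where $\theta$ is the highest root. The Weyl vector is
$\rho$, and $f$ is the sum of the negative simple root vectors.

Write Kostant's slice as $\Sigma(v)=f+\sum v_ie_i$, $v\in\C^r$, where
$[\rho,e_i]=(d_i-1)e_i$, $2\le d_i\le d_r=h$ and $e_r=e_\theta$. Put
$\e=(0,\ldots,0,1)$. We use the following standard facts \cite{Ko,Fr}.
Every $\Sigma(v)$ is regular, and $\Sigma(\e)$ is semisimple. There are
basic invariants $I=(I_1,\ldots,I_r)$ of degrees $d_i$ with
$I(\Sigma(v))=v$. An operator $\rd+f+\Gamma$ with $\mathfrak{b}$-valued
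$\Gamma$ is brought to the form $\rd+\Sigma(v)$ by a unique gauge
transformation in $N_+$, which is a differential polynomial in $\Gamma$.
Note that $N_+$ fixes $e_\theta$.

Fix $\kappa\in\C$ and a momentum $\ell\in\C^r$. An {\it oper of level $N$}
is an operator (\ref{eq:oper}) with $v\in\C(z)^r$ such that:
\begin{itemize}
\item[(O1)] $u=v-\ell-z\e$ vanishes at $0$ and is bounded at $\infty$.
\item[(O2)] $v$ has exactly $N$ distinct poles $w_1,\ldots,w_N$ in
$\C^\times$. In the coordinate $x=\log(z/w_j)$, the operator
$x^\rho\nabla x^{-\rho}$ has a simple pole with residue conjugate to
$-\rho-\theta$.
\item[(O3)] The monodromy around each $w_j$ is trivial for all $\lambda$.
\end{itemize}
These are the opers of \cite{FF,FH,MR}, written in the coordinate $\log z$.
The local condition in (O2) holds as soon as it holds for some operator
that is $N_+((x))$-equivalent to $\nabla$ \cite[Ch.~9]{Fr}.

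\begin{theorem}\label{th:main}
Let $N\ge0$ and $\kappa\notin\{0,1,2/7\}$. For all $\ell$ outside a proper
algebraic subset of $\C^r$, there are exactly $\mathsf{p}_r(N)$ opers of
level $N$.
\end{theorem}

Given (O2), the Frobenius method turns (O3) into finitely many polynomial
equations. The opers of level $N$ thus form a family of finite type over
the space of momenta, and they make sense over any field $k\supset\C$.
There (O3) says that a fundamental solution exists over $k(\lambda)((x))$
in a faithful representation. Equivalently, the trivial $G$-torsor has an
extension to $k(\lambda)[[x]]$ on which $\nabla$ has no pole.

\subsection{One-body equilibria}

The discriminant of $\g$ is a reduced polynomial in $I$ of weight $rh$, and
it does not vanish at $\e$. Its restriction to the line $\ell+t\e$ thus has
degree $r$ in $t$. We fix a generic $\ell$, for which the roots
$t_1,\ldots,t_r$ are distinct and nonzero.

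Let $P(t)\in\h$ be the algebraic function with $I(P(t))=\ell+t\e$. Let
$P_1(t),\ldots,P_r(t)$ be the basis of $\h$ dual to $dI_1,\ldots,dI_r$ at
$P(t)$. All branches are conjugate under the Weyl group. We need two
properties.
\begin{itemize}
\item[(P1)] The line meets the discriminant transversally at $t_c$. Hence
exactly one pair of roots $\pm\alpha$ vanishes on $P(t_c)$, and
$\alpha(P)^2$ has a simple zero there. Both $P$ and $(t-t_c)^{1/2}P_i$ are
holomorphic in $(t-t_c)^{1/2}$.
\item[(P2)] By homogeneity, $P_i(t)=t^{(1-d_i)/h}(P_i^\infty+o(1))$ as
$t\to\infty$, where the $P_i^\infty$ form a basis. The error vanishes if
$\ell$ is replaced by $0$. In particular the monodromy at $\infty$ fixes no
nonzero vector of $\h$.
\end{itemize}

Put $\mu=\lambda z^\kappa$, so that $z\rd_z$ at fixed $\lambda$ becomes
$\delta=z\rd_z+\kappa\mu\rd_\mu$. The ground state $v^0=\ell+z\e$ has
turning points on the lines $z+\mu=t_c$. The vector field $\delta$ is
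tangent to such a line at the single point
\[
 (z_c,\mu_c)=\Bigl(\frac{\kappa t_c}{\kappa-1},\frac{t_c}{1-\kappa}\Bigr),
 \qquad c=1,\ldots,r.
\]
These are the one-body equilibria. The $z_c$ are distinct and nonzero.

\subsection{Large momentum}

Consider more generally
\[
 \nabla_v=\hbar\delta+\Sigma(v(z)+\mu\e),
\]
with the residue in (O2) multiplied by $\hbar$. Conjugation by
$\sigma^{-\rho}$ shows that the rescaling
\begin{equation}
 v_i(z)\to\sigma^{-d_i}v_i(\varrho z),\qquad \hbar\to\hbar/\sigma
 \label{eq:scale}
\end{equation}
preserves (O2) and (O3). It identifies the opers (\ref{eq:oper}) of
momentum $(\hbar^{-d_i}\ell_i)$ with the opers $\nabla_v$ of momentum
$\ell$.

We count the latter over the algebraically closed field $\K$ of Puiseux
series in $\hbar$. This suffices for Theorem \ref{th:main}. Indeed, the
number of geometric points in a family of finite type is constant over a
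dense open subset of the base. If $\ell$ lies in this subset, so does the
$\K$-point $(\hbar^{-d_i}\ell_i)$.

We write $\ep$ for a root of $\hbar$, taken so that $\hbar^{1/6}$ and the
finitely many elements of $\K$ under discussion lie in $\C((\ep))$. The
absolute value satisfies $|\ep|<1$, and a bar denotes reduction modulo
$\ep$. At a point $(z_0,\mu_0)\in\C^\times\times\C$ we use the coordinates
\[
 z=z_0e^x,\qquad \mu=(\mu_0+\lambda)e^{\kappa x},
\]
in which $\delta=\rd_x$. From now on $\lambda$ has this local meaning. We
shall use the rings
\[
\begin{array}{lll}
 S=\C[[x,\lambda]], & \cO=S[[\ep]], & \cO_x=S[x^{-1}][[\ep]],\\[2pt]
 A=\C[[x,\ep]], & B=\C((x))[[\ep]], & \cO'=B[[\lambda]],
\end{array}
\]
and $\Lambda=\C[[\lambda,\ep]]$. The maximal ideal of $\cO$ is $\m$, and
$U$ is the punctured spectrum of $\cO$.

\section{Condensation of singular points}

\subsection{Removing the apparent singularities}

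Suppose that $v\in\K(z)^r$ is regular at $0$, satisfies (O2) and (O3), and
has Gauss norm at most $1$. Let $\mathsf{w}(z)$ be the multiple of
$\prod(z-w_j)$ by a power of $\ep$ that has Gauss norm $1$. Then $\nabla_v$
is a connection along $\hbar\delta$ on the trivial $G$-torsor over the open
set $\mathsf{w}\ne0$ of the regular threefold
$\mathrm{Spec}\,\C[[\ep]][z,\mu]$.

\begin{lemma}\label{lem:ext}
This torsor and its connection extend to a torsor $\cP$ with connection on
the complement of finitely many closed points of the fibre $\ep=0$.
Moreover:
\begin{itemize}
\item[\rm(i)] $v$ is congruent modulo $\hbar$ to a polynomial in $z$.
\item[\rm(ii)] Suppose that $\bar v=\ell'+\beta z\e$ with
$\ell'\in\{\ell,0\}$ and $\beta\in\C$. Then, on the fibre $\ep=0$, the
original trivialization extends across each line $z=z_0\ne0$, wherever $\cP$
is defined.
\end{itemize}
\end{lemma}

\proof
Condition (O3) gives an extension over the generic point of each divisor
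$z=w_j$. A torsor under a reductive group on the punctured spectrum of a
two-dimensional regular local ring extends over the closed point
\cite[Th.~6.13]{CS}. This leaves a set of codimension three. The connection
extends by normality.

Modulo $\hbar$ the connection is a section of $\ad\cP$. Its invariants
$v+\mu\e$ are therefore regular outside finitely many points of the
Cohen-Macaulay surface $\hbar=0$, hence everywhere. This proves (i).

For (ii), put $\Phi=\Sigma(\bar v+\mu\e)$ and $F=\C(\lambda)$. At the
generic point of the line, $\cP$ defines an $F$-point $g$ of the affine
Grassmannian such that $g^{-1}\Phi g$ has no pole at $x=0$. The element
$\Phi|_{x=0}$ is regular semisimple. Over an algebraic closure of $F$, we
can thus conjugate $g^{-1}\Phi g$ to $\Phi$ by an element without pole.
Hence $g$ is represented by $x^\chi$ for a unique cocharacter $\chi$ of the
centralizer of $\Phi$. By uniqueness $\chi$ is Galois invariant, and (P2)
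gives $\chi=0$.
\qed

\subsection{Bound on the accessory parameters}

Let $v=v^0+u$ be an oper over $\K$, and let $|\cdot|_s$ be the Gauss norm
of radius $s$. Put
\[
 m(s)=\max_i|u_i|_s^{1/d_i},\qquad n(s)=\max(1,s^{1/h}).
\]

\begin{lemma}\label{lem:bound}
We have $m(s)<n(s)$ for all $s>0$.
\end{lemma}

\proof
Assume $u\ne0$. Then $\log m$ is piecewise linear in $\log s$, with
finitely many pieces. By (O1), $m$ tends to $0$ at $0$ and is bounded at
$\infty$. Suppose that the set where $m\ge n$ is not empty. At its largest
point the right slope of $\log m$ is less than $1/h$. Let $s$ be the
smallest point of the set at which the right slope is less than $1/h$. It
belongs to $|\K^\times|$.

Apply (\ref{eq:scale}) with $|\varrho|=s$ and $|\sigma|=m(s)\ge1$. By Lemma
\ref{lem:ext}(i), the rescaled $u$ reduces to a nonzero polynomial vector.
The condition on the slope gives $\deg\bar u_i<d_i/h\le1$, so this vector
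is constant. Then $m$ is constant on both sides of $s$. Since $n$ is
nondecreasing, this contradicts the choice of $s$.
\qed

Consequently, if $\varrho$ and $\sigma$ are powers of $\ep$ with
$|\sigma|=n(|\varrho|)$, the rescaled oper has reduction
\begin{equation}
 \bar v=\ell'+\beta z\e,\qquad
 (\ell',\beta)=(\ell,0),\ (\ell,1)\ \mbox{or}\ (0,1),
 \label{eq:cases}
\end{equation}
according as $|\varrho|$ is less than, equal to or greater than $1$.

\subsection{Position of the clusters}

The following criterion is proved in Appendix A.

\begin{lemma}\label{lem:reg}
Let $v\in B^r$ have one of the reductions {\rm(\ref{eq:cases})}. If
$(\ell',\beta)=(\ell,1)$ and $z_0=z_c$, assume that $\mu_0=\mu_c$. Suppose
that $g\in G(\cO_x)$, that $\bar g=1$, and that $g\nabla_vg^{-1}$ has
coefficients in $\cO$. Then $g\in G(\cO)$ and $v\in A^r$.
\end{lemma}

\begin{theorem}\label{th:cluster}
Every pole $w_j$ of an oper $v$ over $\K$ reduces to one of
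$z_1,\ldots,z_r$. Furthermore $v\equiv v^0$ modulo $\hbar$.
\end{theorem}

\proof
Rescale with $|\varrho|=|w_j|$, and let $z_0\ne0$ be the reduction of
$w_j/\varrho$. If the first assertion fails for $w_j$, Lemma \ref{lem:reg}
puts no restriction on $\mu_0$. Choose $\mu_0$ so that $\cP$ is defined at
$(z_0,\mu_0)$. A trivialization of $\cP$ over $\cO$ differs from the
original one by an element $g\in G(\cO[1/\mathsf{w}])\subset G(\cO_x)$. By
Lemma \ref{lem:ext}(ii) we have $\bar g\in G(S)$, so we may assume
$\bar g=1$. Then $v\in A^r$, although $v$ has a pole at $w_j$. This is a
contradiction.

Thus $\mathsf{w}$ is monic and $\mathsf{w}(0)$ is a unit, so (O1) remains
valid modulo $\hbar$. A polynomial $u$ satisfying (O1) is zero, and Lemma
\ref{lem:ext}(i) gives the second assertion.
\qed

\section{Calogero normal form}

In this section and the next we work at one equilibrium
$(z_0,\mu_0)=(z_c,\mu_c)$, and we put $t=z+\mu$. We choose the branch of
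$P$ so that the roots vanishing on $s_0=P(t_c)$ are $\pm\alpha$ with
$\alpha$ simple.

\subsection{The $q$-variable}

Put $Q=\alpha(P(t))^2/4\in S$. Since $\kappa\mu_c=-z_c$, we have
\begin{equation}
 t-t_c=\frac{(1-\kappa)z_c}{2}\,x^2\Bigl(1+\frac{1+\kappa}{3}x+\cdots\Bigr)
 +\lambda e^{\kappa x}.
 \label{eq:t}
\end{equation}
We define a coordinate $q\in S$ and an energy
$\nu^0\in\lambda\C[[\lambda]]$ by equating the integrals
$\int\sqrt Q\,dx$ and $\int\sqrt{q^2-\nu^0}\,dq$, that is, by
\begin{equation}
 q_x^2\,(q^2-\nu^0)=Q.
 \label{eq:q}
\end{equation}
This is also the leading term of the Weber normal form of exact WKB
analysis \cite{AKT}.

Write $Q=Q_0+\lambda Q_1+\cdots$, $q=q_0+\lambda q_1+\cdots$ and
$\nu^0=\dot\nu\lambda+\cdots$. The first equation is $(q_0q_0')^2=Q_0$. It
gives a coordinate $q_0$, since $Q_0$ has a double zero. In this coordinate
the linearization of (\ref{eq:q}) is
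$(\phi,k)\mapsto2q_0^2\phi'+2q_0\phi-k$, a bijection from
$\C[[q_0]]\oplus\C$ to $\C[[q_0]]$. Hence (\ref{eq:q}) can be solved to all
orders.

\begin{lemma}\label{lem:q}
We have $\dot\nu\ne0$ and $q_1(0)\ne0$.
\end{lemma}

\proof
The terms linear in $\lambda$ give
$Q_1/q_0'^2=-\dot\nu+2q_1(0)q_0+O(x^2)$. By (P1) and (\ref{eq:t}), $Q_1$ is
a nonzero multiple of $1+\kappa x+O(x^2)$. Hence $\dot\nu\ne0$. If $q_0$ is
proportional to $x+kx^2+\cdots$, then $Q_0$ is proportional to
$x^2(1+6kx+\cdots)$, so $k=(1+\kappa)/18$. Thus $q_1(0)=0$ exactly when
$\kappa=4k$, which means $\kappa=2/7$.
\qed

\subsection{Reduction to rank two}

Let $L$ be the centralizer of $s_0$. Choose a simple root $\alpha'$
adjacent to $\alpha$, and put $\omega=-\alpha'$. The root subgroup $SL_2$
and the cocharacter $\omega$ generate a subgroup $GL_2\subset L$, in which
$\omega(s)=\mathrm{diag}(s,1)$. The two-dimensional representation of $L$
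with highest weight $\varpi_\alpha-\varpi_{\alpha'}$, a difference of
fundamental weights, is a retraction onto this subgroup. Hence
$L=GL_2\times\mathbb{G}_m^{r-2}$. The eigenvalues of $P$ in this
representation are $\chi_0\mp\sqrt Q$ with $\chi_0\in S$.

\begin{lemma}\label{lem:levi}
Let $\cP$ be a $G$-torsor on $U$ with a connection $\nabla$ along
$\hbar\rd_x$ whose invariants modulo $\hbar$ are $\ell+t\e$. Then
$(\cP,\nabla)$ has a canonical reduction to $L$. Let $M$ be the module of
sections of the associated bundle of rank two, and put
\[
 p=q_x^{-1}(\nabla-\chi_0),\qquad H=q^2-p^2.
\]
Then $M$ is reflexive, $[p,q]=\hbar$, and $(H-\nu^0)M\subset\hbar M$.
\end{lemma}

\proof
The module $\cG=\Gamma(U,\ad\cP)$ is finite and reflexive over $\cO$. The
operator $\nabla$ acts on each finite-dimensional quotient $\cG/\m^k\cG$.
Let $\nabla_{\rm ss}$ be the limit of its semisimple parts. It is a
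derivation of the bracket. It is $\cO$-linear, because $\hbar\rd_x$ is
nilpotent on $\cO/\m^k$. Hence $\nabla_{\rm ss}=\ad s$ for a horizontal
section $s$. This section is semisimple with constant eigenvalues, so its
conjugacy class is constant.

Modulo $\ep$, the operator $\nabla$ is $\ad\Phi$ for a section $\Phi$
commuting with $s$. The operator $\ad(\Phi-s)$ is nilpotent modulo $\m$, so
its eigenvalues vanish at the closed point. The class of $s$ is therefore
that of $s_0$. The frames in which $s=s_0$ form the required reduction.

The $L$-invariants of the connection modulo $\hbar$ extend over the closed
point, where they are those of $s_0$. They are determined by the
$G$-invariants, since the quotient of $\h$ by the reflection in $\alpha$ is
\'etale over $\C^r$ at $s_0$. The Cayley-Hamilton theorem now gives
$p^2\equiv q^2-\nu^0$ modulo $\hbar$.
\qed

Line bundles on $U$ are trivial. Thus $\cP$ is trivial if $M$ is free.

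\subsection{Appearance of partitions}

Put $a_\pm=q\pm p$, so that $a_-a_+=H-\hbar$ and $a_+a_-=H+\hbar$. For
$\nu\in\nu^0+\hbar\Lambda$ and $n\in\Z$, put $\nu_n=\nu-(2n+1)\hbar$. For a
partition $\pi$, put $\cM_\pi=\{\pi_i-i\mid i\ge1\}$. We define
$M_\pi(\nu)=\prod_{n\in\Z}\Lambda m_n$ by
\[
\begin{array}{lll}
 a_+m_n=\nu_nm_{n+1}, & a_-m_{n+1}=m_n & (n\in\cM_\pi),\\[2pt]
 a_+m_n=m_{n+1}, & a_-m_{n+1}=\nu_nm_n & (n\notin\cM_\pi).
\end{array}
\]

\begin{theorem}\label{th:normal}
The module $M$ of Lemma \ref{lem:levi}, with its operators $q$ and $p$, is
isomorphic to some $M_\pi(\nu)$.
\end{theorem}

\proof
The operator $\Theta=(H-\nu^0)/2\hbar$ on $M$ is $\Lambda$-linear, and
$[\Theta,a_\pm]=\mp a_\pm$. It preserves the filtration by powers of the
ideal $(\lambda,\ep,q,p)$. This filtration defines the $\m$-adic topology,
because $p$ is topologically nilpotent. Hence $M$ is the product of the
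closed generalized eigenspaces $M_k$ of $\Theta$, where $k\in\C$.

The quotient $M'=M/(\lambda,\ep)M$ is finite over
$\C[[a_+,a_-]]/(a_+a_-)$. It is topologically spanned by the vectors
$a_\pm^jm$, where $m$ runs over finitely many generalized eigenvectors. Its
eigenspaces are thus finite-dimensional, and each $M_k$ is finite over
$\Lambda$. The sequence $\ep,\lambda$ is regular on the reflexive module
$M$, hence on its summand $M_k$. So $M_k$ is free over $\Lambda$.

Both $a_+a_-$ and $a_-a_+$ are congruent to $\nu^0$ modulo $\ep$, so
$a_\pm$ are injective. The rank of $M_k$ therefore depends only on $k$
modulo $\Z$. Let $e$ be the sum of these ranks over $\C/\Z$. The spanning
set above shows that $(a_+,a_-)^jM'$ has codimension $2ej+O(1)$. On the
other hand, $M'$ has rank two over $\C[[q]]$, and
\[
 (a_+,a_-)^{j+1}M'\subset q^jM'\subset(a_+,a_-)^jM'.
\]
Hence $e=1$.

We can now write $M=\prod\Lambda m_n$ with $Hm_n=(\nu-2n\hbar)m_n$. The two
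maps between $\Lambda m_n$ and $\Lambda m_{n+1}$ have product $\nu_n$. This
is irreducible in $\Lambda$, because $\dot\nu\ne0$. So exactly one of the
two maps is bijective. By the spanning property it is $a_+$ for $n\gg0$ and
$a_-$ for $n\ll0$. After a shift of $n$, the set where $a_-$ is bijective
equals some $\cM_\pi$. It remains to rescale the $m_n$.
\qed

We draw two consequences. First, $M_\pi/(\lambda,\ep,q,p)M_\pi$ has as a
basis the $m_n$ with $n-1\in\cM_\pi$ and $n\notin\cM_\pi$. It has dimension
one only for $\pi=\emptyset$. A module with an $\cO$-basis $m,pm$ is
therefore some $M_\emptyset(\nu)$, and the coefficient of $m_0$ in $m$ is a
unit. Comparing these coefficients, we find that
\begin{equation}
 Hm\equiv\nu'm\pmod{\ep^k},\quad\nu'\in\Lambda
 \qquad\Longrightarrow\qquad \nu'\equiv\nu\pmod{\ep^k}.
 \label{eq:nu}
\end{equation}
In particular, $M_\emptyset(\nu)$ is the free module $\cO m\oplus\cO pm$ of
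the Weber equation $Hm=\nu m$.

Second, let $\cI_+=\cM_\pi\setminus\cM_\emptyset$ and
$\cI_-=\cM_\emptyset\setminus\cM_\pi$. These sets have the same size $d$.
Put
\begin{equation}
 \Delta_\pm=\prod_{n\in\cI_\pm}\nu_n,\qquad
 R_\pi(\nu)=\frac{\Delta_+}{\Delta_-}
 =1-\frac{2\hbar|\pi|}{\nu}+O(\hbar^2).
 \label{eq:R}
\end{equation}
After inverting $\Delta_+\Delta_-$, a rescaling of the $m_n$ identifies
$M_\pi(\nu)$ with $M_\emptyset(\nu)$. It sends $m_n$ to $m_n$ for $n\gg0$
and to $R_\pi m_n$ for $n\ll0$.

Over $\cO'$ the element $q$ is a unit. Each of the two modules then splits
into horizontal lines $M^\pm$, on which $p\equiv\pm q$ modulo
$(\lambda,\ep)$. The operator $a_\pm$ is bijective on $M^\pm$ and sends
generators to generators. Hence the projection of $m_n$ generates $M^+$ for
$n\gg0$ and $M^-$ for $n\ll0$. We obtain
\begin{equation}
 M_\pi\otimes\cO'=M_\emptyset^+\oplus R_\pi M_\emptyset^-.
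 \label{eq:lattice}
\end{equation}

\subsection{Relation to Calogero equilibria}

For $n\ge0$ let $\psi_n(\xi)$ be the $n$-th Hermite polynomial times
$e^{-\xi^2/2}$. For $n<0$ put $\psi_n(\xi)=\psi_{-n-1}(i\xi)$. Then
$\psi_n''=(\xi^2-E_n)\psi_n$ with $E_n=2n+1$. Let $W_\pi(\xi)$ be the
Wronskian of the $\psi_n$ with $n\in\cI=\cI_+\cup\cI_-$.

Up to a constant, $W_\pi$ is the Wronskian of Hermite polynomials attached
to $\pi$ \cite{GGM}. It has degree $|\pi|$, and different partitions give
non-proportional polynomials \cite{Ob}, \cite[Sec.~3]{CM}. When its zeros
are simple, they satisfy $\xi_j=2\sum_{k\ne j}(\xi_j-\xi_k)^{-3}$, the
equilibrium equations of the rational Calogero system in a harmonic well.
Multiple zeros do occur. We shall not need the conjecture of \cite{FHV}
that they lie only at the origin.

\section{Clusters as dressing transformations}

\subsection{Dressing}

Let $v\in B^r$ with $\bar v=v^0$. Expand $P$ in
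$\h\otimes\C((x))[[\lambda]]$, with the sign
\[
 \alpha(P)=-2q_x\sqrt{q^2-\nu^0},\qquad \sqrt{q^2-\nu^0}=q+O(\lambda).
\]
It is regular over the residue field $\C((x))$ of $\cO'$. The usual
recursion gives $g\in G(\cO')$ such that $g^{-1}\nabla_vg$ is
$\h$-valued and reduces to $P$. This $g$ is unique up to a right factor in
the maximal torus. Hence $\omega_v=g\omega g^{-1}$ is a well-defined
horizontal cocharacter. In the situation of Lemma \ref{lem:levi}, it acts
with weight $1$ on $M^-$ and weight $0$ on $M^+$.

Let $R\in1+\ep\,\C((\lambda))[[\ep]]$. The loop $\gamma=\omega_v(R)$
commutes with $\nabla_v$. Order by order in $\ep$, it has a unique
factorization
\[
 \gamma=\gamma_-\gamma_+,\qquad
 \gamma_-=\exp\sum_{k\ge1}Y_k\lambda^{-k},\qquad \gamma_+\in G(\cO'),
\]
with both factors congruent to $1$ and $Y_k\in\g\otimes B$. The operator
$\gamma_-^{-1}\nabla_v\gamma_-=\gamma_+\nabla_v\gamma_+^{-1}$ contains no
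negative power of $\lambda$. Therefore
\begin{equation}
 \gamma_-^{-1}\nabla_v\gamma_-=\nabla_v+e^{\kappa x}[e_\theta,Y_1].
 \label{eq:dress}
\end{equation}
The last term lies in $\mathfrak{b}$. A unique $n\in N_+(B)$, with
$\bar n=1$, thus brings (\ref{eq:dress}) to the form $\nabla_{v^R}$ with
$v^R\in B^r$. We have
$\omega_{v^R}(R^{-1})=n\gamma_-^{-1}\gamma_+^{-1}n^{-1}$, whose negative
factor is $n\gamma_-^{-1}n^{-1}$. Hence $(v^R)^{1/R}=v$.

Call $b\in v^0+\hbar A^r$ a {\it background}. The module $M$ of $\nabla_b$
is free. Since $\Sigma$ takes regular values, $p$ is not a scalar at the
closed point, so $M$ has a basis $m,pm$. Hence $M=M_\emptyset(\nu(b))$ for a
unique $\nu(b)$. We define
\[
 D_\pi(b)=b^R,\qquad R=R_\pi(\nu(b)).
\]

\begin{lemma}\label{lem:lip}
We have $D_\pi(b)=b+\hbar F_\pi(b)$, where $F_\pi(b)\in B^r$ modulo $\ep^k$
depends only on $b$ modulo $\ep^k$, for every $k$.
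\end{lemma}

\proof
Modulo $\ep^k$, the background determines the section $s$ of Lemma
\ref{lem:levi}, hence $M$, hence $\nu(b)$ by (\ref{eq:nu}). It then
determines $R$, $\omega_b$ and $g=n\gamma_+$. Applying $I$ to
$\nabla_{b^R}=g\nabla_bg^{-1}$ gives
\begin{equation}
 b^R+\mu\e=I\bigl(\Sigma(b+\mu\e)-\hbar g^{-1}\rd_xg\bigr),
 \label{eq:inv}
\end{equation}
and the assertion follows.
\qed

\subsection{Every cluster is a dressed background}

\begin{theorem}\label{th:undress}
The expansion in $B^r$ of an oper $v$ over $\K$ equals $D_\pi(b)$ for some
partition $\pi$ and some background $b$.
\end{theorem}

\proof
By Theorem \ref{th:cluster}, Lemma \ref{lem:levi} applies to the pullback
of $\cP$ to $U$. Its module is some $M_\pi(\nu)$. Put $R=R_\pi(\nu)$.
Replacing $M_\pi(\nu)$ by $M_\emptyset(\nu)$, and keeping the torus part,
gives a trivial torsor $\cP'$ with a connection $\nabla'$ over $\cO$. It is
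isomorphic to $(\cP,\nabla)$ where $\Delta_+\Delta_-\ne0$.

Express a frame of $\cP'$ in the original frame of $\cP$. This gives
$\phi\in G(S[1/x\lambda][[\ep]])$ with $\nabla'=\phi^{-1}\nabla_v\phi$. By
(\ref{eq:lattice}),
\begin{equation}
 \phi\in\omega_v(R^{-1})\,G(\cO').
 \label{eq:phi}
\end{equation}
The reduction $\bar\phi$ has no pole along $\lambda=0$ by (\ref{eq:phi}).
It has none along $x=0$ by Lemma \ref{lem:ext}(ii). Changing the frame of
$\cP'$, we may assume $\bar\phi=1$.

Since $S[1/x\lambda]=\lambda^{-1}\C((x))[\lambda^{-1}]\oplus S[1/x]$, we
can factorize $\phi=\phi_-\phi_+$ with $\phi_+\in G(\cO_x)$. By
(\ref{eq:phi}), $\phi_-$ is the negative factor of $\omega_v(R^{-1})$. Thus
$b=v^{1/R}$ satisfies $\nabla_b=(n\phi_+)\nabla'(n\phi_+)^{-1}$. Lemma
\ref{lem:reg} shows that $b\in A^r$ and $n\phi_+\in G(\cO)$. As in
(\ref{eq:inv}), $b\equiv v\equiv v^0$ modulo $\hbar$. So $b$ is a
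background, $\nu(b)=\nu$, and $v=b^R=D_\pi(b)$.
\qed

\subsection{Every dressed background is a cluster}

\begin{theorem}\label{th:poles}
Let $b$ be a background and $\pi$ a partition. There is $\tau\in A$, with
$\bar\tau\ne0$ and with exactly $|\pi|$ zeros $x_j$ in the disc $|x|<1$,
all simple, such that $D_\pi(b)\in A[1/\tau]^r$. Each $x_j$ is a pole
satisfying the local conditions {\rm(O2)} and {\rm(O3)}. The numbers
$\hbar^{-1/2}q_0(x_j)$ reduce to the zeros of $W_\pi$, counted with
multiplicity.
\end{theorem}

\proof
Put $\eta=\hbar^{1/2}$, $\nu=\nu(b)$, $R=R_\pi(\nu)$ and
$\gamma=\omega_b(R)$. There are four steps.

\medskip\noindent{\it Step 1: Pl\"ucker coordinates.}
Use $\nu$ in place of $\lambda$ to write
\[
 q=y+\sum_{k\ge1}c_k\nu^k,\qquad y,c_k\in A.
\]
Here $y\equiv q_0$ modulo $\hbar$, and $c_1$ is a unit by Lemma
\ref{lem:q}. On the divisor $\nu_n=0$ we have $q=\eta\xi_n$, where
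\begin{equation}
 \xi_n=y/\eta+\sum_{k\ge1}\eta^{2k-1}c_kE_n^k.
 \label{eq:xi}
\end{equation}
Put $\psi_{n,2j}=(-E_n)^j\psi_n$ and $\psi_{n,2j+1}=(-E_n)^j\psi_n'$. The
solution $\psi_n$ of the Weber equation defines a functional on
$M_\emptyset$. Its value on the $i$-th element of
$m,\,pm,\,-\nu m,\,-\nu pm,\ldots$ is $\eta^i\psi_{n,i}(\xi_n)$, $i\ge0$.
We drop the common factor $e^{\mp\xi_n^2/2}$, so that these values lie in
$A[1/\ep]$ and tend to $0$.

For $n\in\cI_\pm$ this functional turns $a_\pm$ into the topologically
nilpotent operator $\pm\hbar\rd_q$. It therefore kills $M^\pm$, where
$a_\pm$ is bijective. Hence, after inverting $\ep$, the $2d$ functionals
with $n\in\cI$ cut out the lattice $\Delta_-M^+\oplus\Delta_+M^-$. The
Pl\"ucker coordinates of this lattice are the $\eta^{|J|}t_J$, where
$J\subset\Z_{\ge0}$ has $2d$ elements and
\begin{equation}
 t_J=\det\bigl(\psi_{n,i}(\xi_n)\bigr)_{n\in\cI,\,i\in J},\qquad
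 |J|=\sum_{i\in J}i-\binom{2d}{2}.
 \label{eq:minor}
\end{equation}
They have no common zero in the disc $|x|<1$, because the $E_n$ are
distinct and $\psi_n,\psi_n'$ never vanish together. Put
$J_0=\{0,\ldots,2d-1\}$.

\medskip\noindent{\it Step 2: the tau function.}
Let $V$ be the basic representation of the affine algebra of $\g$, with
loop variable $\lambda$ \cite{Kac}. Its vacuum $\vac$ is killed by
$\g[[\lambda]]$. We extend scalars and complete $\ep$-adically. Then
$G(\cO)$ acts, and loops congruent to $1$ act projectively. The loop algebra
of the root $\mathfrak{sl}_2$ generates from $\vac$ its own basic
representation $V_1$. The same module $V_1$ is generated by the vacuum of
the semi-infinite wedge space of $\C((\lambda))^2$.

Choose $T\in G(\cO)$ giving a frame of the reduction to $L$ in which $M$
has the basis $m,pm$. Then $\gamma=TR^{1/2}\gamma'T^{-1}$. Here $R^{1/2}$
is a scalar loop in $GL_2$, and $\gamma'\in SL_2$ acts on $M^\mp$ by
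$R^{\pm1/2}$. The vector $\gamma'\vac\in V_1$ is proportional to the
Pl\"ucker vector of $R^{-1/2}M^+\oplus R^{1/2}M^-$.

A generator $\mathbf{t}$ of the line through $\gamma\vac$ is therefore
obtained from the vector $(\eta^{|J|}t_J)$ as follows.
\begin{enumerate}
\item Change the monomials in $\nu$ to monomials in $\lambda$, and shift
the lattice by $\lambda^{-d}$.
\item Multiply the lattice by a suitable scalar loop, independent of $x$
and congruent to $1$. The resulting vector lies in $V_1$.
\item Embed $V_1$ in $V$, and apply $R^{1/2}$ and then $T$.
\end{enumerate}
Apart from the embedding, these are invertible continuous $A$-linear maps.
Modulo $\ep$, they send the vacuum to a unit multiple of the vacuum. Hence
$\mathbf{t}$ has coefficients in $A[1/\ep]$ with no common zero. Its
coefficient of $\vac$ has the form
\begin{equation}
 \tau=\sum_J\varphi_J\,\eta^{|J|}t_J,\qquad
 \varphi_J\in A,\quad\varphi_{J_0}\in A^\times.
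 \label{eq:tau}
\end{equation}
We have $\mathbf{t}=\tau\gamma_-\vac$. Multiplying $\mathbf{t}$ by a power
of $\ep$, we arrange that $\tau\in A$ and $\bar\tau\ne0$. Then all
coefficients of $\mathbf{t}$ lie in $A[1/\ep]\cap B=A$.

The degree $k$ part of $\gamma_-\vac$ is $Y_k\lambda^{-k}\vac$ plus a
polynomial in $Y_1,\ldots,Y_{k-1}$, and $Y\mapsto Y\lambda^{-k}\vac$ is
injective. Therefore
\begin{equation}
 \tau Y_1\in\g\otimes A,\qquad Y_k\in\g\otimes A[1/\tau].
 \label{eq:Y}
\end{equation}
By (\ref{eq:dress}), $D_\pi(b)\in A[1/\tau]^r$. The same formula shows that
$\nabla_b\mathbf{t}=\varphi\,\mathbf{t}$ for some $\varphi\in A[1/\tau]$.
Since $\mathbf{t}$ has no zero, $\varphi\in A$. The coefficient of $\vac$
in this equation gives
\begin{equation}
 e^{\kappa x}(e_\theta,Y_1)=\varphi-\hbar\,\rd_x\log\tau.
 \label{eq:logtau}
\end{equation}

\medskip\noindent{\it Step 3: the zeros of $\tau$.}
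The number of zeros is $\Res_x\rd_x\log\tau$, computed in $B$. By
(\ref{eq:R}), $Y_1/\hbar$ reduces to $-2|\pi|/\dot\nu$ times the generator
of $\omega_b$ at $\lambda=\ep=0$. Since $e^{\kappa x}e_\theta$ is the
$\lambda$-derivative of $\Sigma(\ell+t\e)$, its pairing with this generator
is $(\rd_\lambda P,\omega)$. The component of $P$ orthogonal to $\alpha$
has no pole, and $\alpha(\omega)=1$. Hence
\[
 \Res_x(P,\omega)=-\Res_x q_x\sqrt{q^2-\nu^0}=\nu^0/2.
\]
It now follows from (\ref{eq:logtau}) that $\tau$ has $|\pi|$ zeros.

Let $\xi^*$ be a zero of $W_\pi$ of multiplicity $\mathsf{m}$. Put
$\zeta=\hbar^{1/6}$, and substitute $y=\eta(\xi^*+\zeta X)$. Lemma
\ref{lem:YV} in Appendix B shows that
$\eta^{|J|}t_J=O(\zeta^{\mathsf{m}+2|J|})$. It also shows that
$\zeta^{-\mathsf{m}}t_{J_0}$ reduces to a polynomial in $X$ with
$\mathsf{m}$ simple zeros. By (\ref{eq:tau}) and Hensel's lemma, $\tau$ has
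$\mathsf{m}$ distinct zeros at which $y/\eta$ reduces to $\xi^*$. Since
$\deg W_\pi=|\pi|$, these account for all zeros of $\tau$, and all of them
are simple.

\medskip\noindent{\it Step 4: the local conditions.}
By (\ref{eq:Y}), the operator (\ref{eq:dress}) has at most a simple pole at
$x_j$. The $\h$-component of $[e_\theta,Y_1]$ is $(e_\theta,Y_1)\theta$. So
by (\ref{eq:logtau}) the residue lies in $-\hbar\theta+\mathfrak{n}$. After
conjugation by $(x-x_j)^\rho$ the pole is still simple, and the residue is
$f-\hbar(\rho+\theta)$. This is (O2).

Let $\Delta(\lambda)$ be the Weierstrass polynomial of $\Delta_+\Delta_-$.
In a faithful representation and for large $k$, the matrix
$\Delta^k\gamma_-=\Delta^k\gamma\gamma_+^{-1}$ contains no negative power
of $\lambda$. It is thus a polynomial in $\lambda$, and by (\ref{eq:Y}) its
coefficients lie in $A[1/\tau]$. Hence $n\gamma_-^{-1}$ defines an element
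of $G(\K(\lambda)((x-x_j)))$. It carries the nonsingular operator
$\nabla_b$ to $\nabla_{D_\pi(b)}$. This is (O3).
\qed

\section{Proof of Theorem \ref{th:main}}

We attach a subscript $c$ to the rings and maps at the equilibrium
$(z_c,\mu_c)$. For $\phi\in B_c$, take the principal part at $z_c$ of each
coefficient of $\ep$, and add the constant that makes it vanish at $z=0$.
Call the result $[\phi]_c$. It has an expansion in $A_{c'}$ for $c'\ne c$,
and $\phi-[\phi]_c\in A_c$. If $\phi\in A_c[1/\tau]$ with $\bar\tau\ne0$,
Weierstrass division shows that $[\phi]_c$ is a rational function. It has
the same polar parts as $\phi$, has no other poles, vanishes at $0$ and is
bounded at $\infty$.

Fix an $r$-tuple of partitions $\boldsymbol\pi=(\pi^1,\ldots,\pi^r)$, and
write $F_c$ for the map $F_{\pi^c}$ of Lemma \ref{lem:lip} at the $c$-th
equilibrium. Consider the equations
\begin{equation}
 b_c=v^0+\hbar\Bigl(\sum_{c'=1}^r[F_{c'}(b_{c'})]_{c'}-F_c(b_c)\Bigr),
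 \qquad c=1,\ldots,r,
 \label{eq:fix}
\end{equation}
for backgrounds $b_1,\ldots,b_r$. The right hand sides are again
backgrounds. By Lemma \ref{lem:lip} they define a contraction for the
$\ep$-adic metric. Thus (\ref{eq:fix}) has a unique solution, and this
solution does not change when $\ep$ is replaced by a root of $\ep$. Put
\[
 v_{\boldsymbol\pi}=v^0+\hbar\sum_{c=1}^r[F_c(b_c)]_c.
\]
Its expansion at $z_c$ is $D_{\pi^c}(b_c)$. By Theorem \ref{th:poles},
$v_{\boldsymbol\pi}$ is an oper of level $\sum|\pi^c|$. Its poles determine
the zeros of each $W_{\pi^c}$, and hence determine $\boldsymbol\pi$.

Conversely, let $v$ be any oper over $\K$. By Theorem \ref{th:cluster} and
(O1), we have $v=v^0+\sum_c[v]_c$. By Theorem \ref{th:undress}, its
expansion at $z_c$ is $D_{\pi^c}(b_c)$ for some $\pi^c$ and $b_c$. These
$b_c$ satisfy (\ref{eq:fix}), so $v=v_{\boldsymbol\pi}$.

The opers of level $N$ over $\K$ are therefore in bijection with the
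$r$-tuples of partitions of total size $N$. Their number is
$\mathsf{p}_r(N)$. By Section 2.3, this proves the theorem.
\qed

\section{Concluding remarks}

The number of quantum KdV opers agrees with the dimension of the Fock space
at every level, for all simply laced Lie algebras of rank at least two. The
proof also labels the opers at large momentum. The colour of a singular
point is the one-body equilibrium that it approaches, and the points of one
colour form the Calogero equilibrium of a partition.

The value $\kappa=2/7$ was excluded only to separate the multiple zeros of
$W_\pi$. It does not depend on $\g$. In rank one it is the value at which
the cubic perturbation found in \cite{CM} vanishes. We have not decided
whether the count changes there.

The conjecture of Feigin and Frenkel asserts more than a count. It says
that the spectral determinants of the opers are the eigenvalues of the
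$Q$-operators, and this is not proved here. The labels $\boldsymbol\pi$
suggest a way to compare the two sides at large momentum. Another question
is the count for the twisted opers that belong to non-simply laced Lie
algebras.

\appendix
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Proof of Lemma \ref{lem:reg}}
\setcounter{equation}{0}

Put $t=\beta z+\mu$ and $\Phi=\Sigma(\ell'+t\e)$. Define $P$ and $P_i$ as
in Section 2.2, with $\ell'$ in place of $\ell$. It suffices to prove that
$g\in G(\cO)$. Suppose otherwise. After multiplying $g$ on the left by an
element of $G(\cO)$, we have $g\equiv1+\ep^n\xi$ modulo $\ep^{n+1}$. Here
$n\ge1$, and $\xi\in\g\otimes S[1/x]$ has a pole along $x=0$.

Let $\Gamma$ be the coefficient of $g\nabla_vg^{-1}$. As in
(\ref{eq:inv}),
\[
 I(\Gamma)\equiv v+\mu\e-\hbar\ep^n\,dI(\Phi)(\rd_x\xi)
 \pmod{\hbar\ep^{n+1}}.
\]
The left hand side has no pole. Hence $v$ has no pole modulo $\hbar\ep^n$,
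and
\begin{equation}
 dI_i(\Phi)(\rd_x\xi)\equiv u_i(x)\pmod S,
 \label{eq:lin}
\end{equation}
where $u_i(x)\in x^{-1}\C[x^{-1}]$ does not depend on $\lambda$.

The coefficient of $\ep^n$ in $\Gamma$ now shows that $[\xi,\Phi]$ has no
pole. The operator $\ad\Phi$ has constant rank, because $\Phi$ is regular.
Subtracting a term without pole from $\xi$, we may therefore assume that
$[\xi,\Phi]=0$. This does not affect (\ref{eq:lin}).

Expand in powers of $x$, with coefficients in an algebraic closure of
$\C((\lambda))$. A gauge transformation without pole in $x$ takes $\Phi$ to
$P(t)$, and takes $\xi$ to an $\h$-valued series $\Xi$. Its derivative
contributes to $\rd_x\xi$ a commutator with $\Xi$, which is killed by
$dI_i(P)$. So (\ref{eq:lin}) becomes
\begin{equation}
 \rd_x\Xi=\sum_iu_i(x)P_i(t)+(\mbox{terms without pole in }x).
 \label{eq:Xi}
\end{equation}
Let $k\ge1$ be the order of the pole of $\xi$. The vector $(u_i)$ then has
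a pole of order exactly $k+1$. Let $(a_i)\ne0$ be its leading coefficient,
and put $\Pi(t)=\sum a_iP_i(t)$. The leading coefficient of $\Xi$ is
$-\Pi/k$ at $x=0$.

The left hand side of (\ref{eq:Xi}) has no residue. This gives an identity
at $x=0$ of the form
\begin{equation}
 (\rd_xt)^k\,\Pi^{(k)}(t)+\sum_i\sum_{j<k}b_{ij}(t)P_i^{(j)}(t)=0,
 \label{eq:res}
\end{equation}
with polynomials $b_{ij}$ and with $\rd_xt=\kappa t+(1-\kappa)\beta z_0$.
It relates algebraic functions of $t$, so it holds for all $t$.

Suppose that $\ell'=0$. Then $\rd_xt\ne0$ at $t=0$. By (P2), the component
of (\ref{eq:res}) along $P_i^\infty$ has as its most singular term a
nonzero multiple of $a_it^{(1-d_i)/h-k}$. Hence all $a_i$ vanish, which is
a contradiction.

Suppose that $\ell'=\ell$. We claim that $\Pi$ is bounded near every $t_c$.
If it is not, (P1) shows that $\Pi^{(k)}$ has the exact order
$(t-t_c)^{-k-1/2}$, while the double sum in (\ref{eq:res}) is
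$O((t-t_c)^{-k+1/2})$. This forces $\rd_xt=0$ at $t_c$, that is, $\beta=1$
and $z_0=z_c$. In that case $\mu_0=\mu_c$, so $t=t_c$ is the point
$\lambda=0$. But $-\Pi/k$ is conjugate to the leading coefficient of $\xi$,
which lies in $\g[[\lambda]]$. So $\Pi$ is bounded there too, and the claim
follows.

The invariants $I_i(\Pi(t))$ are thus entire functions. By (P2) they tend
to $0$ at infinity. Hence $\Pi=0$, which contradicts $(a_i)\ne0$.
\qed

\section{Asymptotics of the minors}
\setcounter{equation}{0}

Let $\xi^*$ be a zero of $W_\pi$ of multiplicity $\mathsf{m}$. The
substitution $y=\eta(\xi^*+\zeta X)$, with $\eta=\zeta^3$, turns
(\ref{eq:xi}) into
\[
 \xi_n=\xi^*+\zeta X+\sum_{k\ge1}\zeta^{6k-3}c_kE_n^k.
\]
Here $c_k\in\C[X][[\ep]]$, and $\bar c_1$ is a nonzero constant.

\begin{lemma}\label{lem:YV}
The minors {\rm(\ref{eq:minor})} satisfy
$t_J\in\zeta^{\mathsf{m}-|J|}\C[X][[\ep]]$. The reduction of
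$\zeta^{-\mathsf{m}}t_{J_0}$ is a polynomial of degree $\mathsf{m}$ with
simple zeros.
\end{lemma}

\proof
The factors $e^{\mp\xi_n^2/2}$ are now units with constant reduction, so we
may restore them. We have $E_n\psi_{n,i}=-\psi_{n,i+2}$. The Weber equation
shows that $\rd^j\psi_{n,i}$ equals $\psi_{n,i+j}$ plus terms of lower
second index, with coefficients independent of $n$. Taylor's formula
therefore gives
\[
 \psi_{n,i}(\xi_n)=\sum_{i'\ge0}\Psi_{i'i}\,\psi_{n,i'}(\xi^*),
\]
where $\Psi_{i'i}$ does not depend on $n$. The term $\zeta X\rd$ raises the
index by at most $1$. The term $\zeta^{6k-3}c_kE_n^k\rd$ raises it by at
most $2k+1$. Since $6k-3\ge2k+1$, with equality only for $k=1$, we obtain
\begin{equation}
 \Psi_{i'i}=\zeta^{i'-i}\bigl(\mathsf{s}_{i'-i}(X)+O(\ep)\bigr),\qquad
 \sum_j\mathsf{s}_j(X)u^j=\exp(Xu-\bar c_1u^3),
 \label{eq:Psi}
\end{equation}
with $\mathsf{s}_j=0$ for $j<0$.

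The $2d$ sequences $(\psi_{n,i}(\xi^*))_{i\ge0}$ are linearly independent.
Bring them to echelon form, with first nonzero entries in the positions
$k_1<\cdots<k_{2d}$. Their span is stable under deleting the first two
entries. Hence $k_a-2$ is again one of these positions whenever $k_a\ge2$.
This means that the partition with parts $k_a-a+1$ is a staircase
$(j,j-1,\ldots,1)$. Let $\mathsf{m}'$ be its size. By (\ref{eq:Psi}), up to
a nonzero constant independent of $J$,
\[
 t_J=\zeta^{\mathsf{m}'-|J|}
 \Bigl(\det\bigl(\mathsf{s}_{k_a-i}(X)\bigr)_{a,\,i\in J}+O(\ep)\Bigr).
\]
For $J=J_0$ the determinant is the Schur polynomial of the staircase, of
degree $\mathsf{m}'$ in $X$. The same computation with all $c_k=0$ gives the
leading term of $W_\pi(\xi^*+\zeta X)$, so $\mathsf{m}'=\mathsf{m}$.

For $\bar c_1\ne0$, this Schur polynomial is the $j$-th
Yablonskii-Vorob'ev polynomial, up to a constant factor and a rescaling of
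$X$. This is the formula of Kajiwara and Ohta \cite{KO}. The
Yablonskii-Vorob'ev polynomials have only simple zeros \cite{FOU}.
\qed

\end{document}
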